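\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}

\begin{document}
\title{When does $\ell_p$-AMP outperform $\ell_1$-AMP?\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a sparse vector $x_o\in\mathbb{R}^N$ is to be estimated from $n<N$ measurements $y=Ax_o+w$. Is an $\ell_p$ penalty with $p<1$ better than the $\ell_1$ penalty? Zheng, Maleki, Weng, Wang and Long answered this question for the lowest fixed point of optimally tuned approximate message passing (AMP). Without noise, all $p<1$ have the same phase transition, where the number of measurements equals the number of nonzero entries. With weak noise, smaller $p$ is better. With strong noise, $p=1$ is best.

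Their proof finds the optimal threshold by an asymptotic analysis of its stationarity equation. We give a short, self-contained proof that never forms this equation. The phase transition follows from one inequality, obtained by pairing the noise values $z$ and $-z$. The second-order term of the noise sensitivity follows from one application of the mean value theorem. The argument also weakens several hypotheses. Two points in the original statements need correction: one factor of the second-order constant is inverted, and on the phase transition itself stability depends on the signal distribution.
\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, non-convex penalties, approximate message passing, state evolution, phase transition, noise sensitivity.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Problem statement}

Consider the model $y=Ax_o+w$, where $A$ is an $n\times N$ matrix, $\delta=n/N<1$, and a fraction $\epsilon$ of the entries of $x_o$ is nonzero. A standard family of estimates is
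\begin{equation}\label{eq:lpls}
\hat x(\gamma,p)\in\arg\min_x\ \tfrac12\|y-Ax\|_2^2+\gamma\|x\|_p^p,\qquad 0\le p\le 1 .
\end{equation}
To compare the values of $p$, Zheng, Maleki, Weng, Wang and Long \cite{Z} attached to \eqref{eq:lpls} an iterative algorithm, $\ell_p$-AMP, whose error obeys a scalar recursion. Their main result describes the lowest fixed point $\sigma_\ell^2$ of this recursion under optimal tuning. It is spread over five statements. With $\sigma_w^2$ denoting the noise variance, they say informally:
\begin{itemize}
\item[(i)] If $\sigma_w=0$, exact recovery becomes stable at $\delta=\epsilon$, for every $p<1$ \cite[Theorem 4]{Z}.
\item[(ii)] If $\sigma_w$ is small and $p<1$, then $\sigma_\ell^2$ is continuous in $\sigma_w^2$ and close to $\delta\sigma_w^2/(\delta-\epsilon)$. For signals whose nonzero entries stay away from zero, the next term has order $\sigma_w^{4-2p}(\log\frac1{\sigma_w})^{2-p}$ when $p>0$, and is exponentially small when $p=0$ \cite[Theorems 6, 8 and 9]{Z}.
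\item[(iii)] If $\sigma_w$ is large, $p=1$ is strictly better than any given $p<1$ \cite[Proposition 3]{Z}.
\end{itemize}
The purpose of this paper is to give a simpler proof of all five.

Most of the work in \cite{Z} goes into locating the optimal threshold. The risk is split into four integrals, each is differentiated in the tuning parameter, and the derivatives are split further and estimated. The stationarity equation is then solved asymptotically, and the solution is substituted into a second expansion of the four integrals. This is done once for $0<p<1$ and once for $p=0$ \cite[Lemmas 15--19]{Z}, and even (i) is deduced from it. The continuity in (ii) uses differentiability of the optimally tuned risk, which \cite[Theorem 12]{Z} obtains by assuming that the minimizer is isolated.

We instead bound the risk uniformly in the threshold. Lemma \ref{lem:reflect}, whose proof takes four lines, gives (i), the first-order term in (ii), and the case $p=0$. Lemma \ref{lem:expand} gives the second-order term for $p>0$. Lemma \ref{lem:slope} gives continuity, with no assumption on the minimizer. We never differentiate the optimally tuned risk, and no result of \cite{Z} is used in the proofs.

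Several other works are related. Low-noise expansions for convex $\ell_q$ penalties appear in \cite{WMZ,WM}, and \cite{HZY} studies the expansions in (ii) for correlated designs. The MMSE dimension \cite{WV} yields the lower bound behind (i) when the nonzero entries have a density, but not when they are discrete. Lemma \ref{lem:reflect} compares the risk with a version of the ideal risk of Donoho and Johnstone \cite{DJ}. For soft and hard thresholding, such comparisons up to constant factors are classical \cite[Chapter 8]{J}; here we need the sharp constant at large signal values, for every $p$. For (iii) we show that the best $\ell_p$ denoiser in strong noise is identically zero. Guo, Weng and Maleki \cite{GWM} proved a minimax statement of this kind for hard thresholding. Other borrowed steps are credited where they occur.

\subsection{Approximate message passing and state evolution}

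Define the proximal function
\[
\eta_p(u;\lambda)\triangleq\arg\min_{x\in\mathbb{R}}\ \tfrac12(u-x)^2+\lambda|x|^p,
\]
where $|0|^0=0$ and ties are resolved in favor of $0$. At iteration $j$, $\ell_p$-AMP applies a smoothed version of $\eta_p(\cdot\,;\lambda_j)$ to a vector that behaves like $x_o$ plus Gaussian noise of variance $\sigma_j^2$. For Gaussian $A$, when first $N\to\infty$ and then the smoothing is removed, these variances follow the state evolution \cite{BM}, \cite[Theorem 1]{Z}
\begin{equation}\label{eq:se}
\sigma_{j+1}^2=\sigma_w^2+\frac1\delta\,\E\big(\eta_p(X+\sigma_jZ;\lambda_j)-X\big)^2 .
\end{equation}
Here $X$ has the limiting distribution of the entries of $x_o$, and $Z\sim N(0,1)$ is independent of $X$. A version without smoothing is given in \cite{RTA}. These facts serve only as motivation, since statements (i)--(iii) concern the recursion \eqref{eq:se} itself.

\subsection{Organization of the paper}

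Section \ref{sec:opt} sets up the optimally tuned recursion. Sections \ref{sec:noiseless} and \ref{sec:noisy} state the results without and with noise. Section \ref{sec:relation} describes their scope, Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:conclusion} concludes.

\section{Optimal $\ell_p$-AMP}\label{sec:opt}

Throughout, $0<\delta<1$, $0<\epsilon\le1$, and $X\sim(1-\epsilon)\Delta_0+\epsilon G$. Here $\Delta_0$ is the point mass at zero, and $G$ has a finite second moment and no atom at zero. We let $U\sim G$ be independent of $Z$, and write $\phi$ for the density of $Z$. Choosing the best $\lambda_j$ at each step turns \eqref{eq:se} into $\sigma_{j+1}^2=\Psi_p(\sigma_j^2)$, where
\[
\Psi_p(\sigma^2)\triangleq\sigma_w^2+\frac1\delta\inf_{\lambda\ge0}\E\big(\eta_p(X+\sigma Z;\lambda)-X\big)^2 .
\]
This is the function called $\Psi_{\lambda_*,p}$ in \cite{Z}. It is bounded and continuous (Section \ref{sec:risk}), so it has a lowest fixed point, denoted by $\sigma_\ell^2$. At a fixed point $\sigma^2$ the mean square error is $\delta(\sigma^2-\sigma_w^2)$, so lower is better. We use the notion of stability from \cite{Z}.

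\begin{definition}
A positive fixed point is \emph{stable} if $\Psi_p(\sigma^2)-\sigma^2$ is positive immediately to its left and negative immediately to its right. A fixed point at zero is \emph{stable} if $\Psi_p(\sigma^2)<\sigma^2$ for all small $\sigma>0$, and \emph{unstable} if $\Psi_p(\sigma^2)>\sigma^2$ for all small $\sigma>0$.
\end{definition}

\section{Results in the noiseless setting}\label{sec:noiseless}

When $\sigma_w=0$, zero is a fixed point, and it represents exact recovery.

\begin{theorem}[cf.\ {\cite[Theorem 4]{Z}}]\label{thm:pt}
Let $\sigma_w=0$ and $0\le p<1$. For every $G$,
\[
\lim_{\sigma\to0}\frac{\Psi_p(\sigma^2)}{\sigma^2}=\frac\epsilon\delta .
\]
Hence zero is stable if $\delta>\epsilon$, and unstable if $\delta<\epsilon$.
\end{theorem}

The proof is in Section \ref{sec:pfpt}. In \cite{Z} the theorem is phrased for $\PP(X\ne0)\le\epsilon$. Stability for $\delta>\epsilon$ extends to that class by applying Theorem \ref{thm:pt} with the true value of $\PP(X\neq0)$, the case $X=0$ being trivial. The converse needs $\PP(X\ne0)=\epsilon$, which the proof in \cite{Z} also assumes.

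The statement in \cite{Z} has the form ``if and only if $\delta>\epsilon$'', and so it also denies stability at $\delta=\epsilon$. That part is false for some $G$.

\begin{proposition}\label{prop:boundary}
Let $\sigma_w=0$ and $\delta=\epsilon$.
\begin{itemize}
\item[(i)] If $0<p<1$ and $\E|U|^{2p-2}<\infty$, then zero is unstable.
\item[(ii)] If $U>0$ and $\PP(\log\frac1U\ge v)=1/v$ for $v\ge1$, then zero is stable for every $0\le p<1$.
\end{itemize}
\end{proposition}

This is proved in Section \ref{sec:pfboundary} and is not used elsewhere.

\section{Results in the noisy setting}\label{sec:noisy}

\subsection{Roadmap}

We now take $\sigma_w>0$. We first give the two leading terms of $\sigma_\ell^2$ as $\sigma_w\to0$ and compare them with the case $p=1$. We then turn to large $\sigma_w$.

\subsection{Analysis of the lowest fixed point in low noise}

\begin{theorem}[cf.\ {\cite[Theorem 6]{Z}}]\label{thm:first}
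Let $0\le p<1$ and $\epsilon<\delta$. For all sufficiently small $\sigma_w$, the fixed point $\sigma_\ell^2$ is stable and depends continuously on $\sigma_w^2$. Moreover,
\[
\lim_{\sigma_w\to0}\frac{\sigma_\ell^2}{\sigma_w^2}=\frac{\delta}{\delta-\epsilon}.
\]
\end{theorem}

The proof is in Section \ref{sec:pffirst}. The values of $p<1$ are separated by the next term. Put
\[
c_p\triangleq\frac{2-p}{2-2p}\,(2-2p)^{\frac1{2-p}},
\]
which is the constant of the same name in \cite{Z}.

\begin{theorem}[cf.\ {\cite[Theorem 8]{Z}}]\label{thm:second}
Let $0<p<1$, $\epsilon<\delta$ and $\E|U|^{2p-2}<\infty$. Then
\[
\lim_{\sigma_w\to0}\frac{\sigma_\ell^2-\frac{\delta}{\delta-\epsilon}\sigma_w^2}{\sigma_w^{4-2p}\big(\log\frac1{\sigma_w}\big)^{2-p}}
=\Big(\frac{4-4p}{c_p^2}\Big)^{2-p}\,\frac{\epsilon p^2\delta^{2-p}\,\E|U|^{2p-2}}{(\delta-\epsilon)^{3-p}} .
\]
\end{theorem}

\begin{theorem}[cf.\ {\cite[Theorem 9]{Z}}]\label{thm:hard}
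Let $p=0$, $\epsilon<\delta$ and $\PP(|U|\ge\mu)=1$ for some $\mu>0$. For every $0\le\bar\mu<\frac\mu2\sqrt{1-\epsilon/\delta}$, as $\sigma_w\to0$,
\[
\sigma_\ell^2=\frac{\delta}{\delta-\epsilon}\sigma_w^2+o\big(\phi(\bar\mu/\sigma_w)\big).
\]
\end{theorem}

These two theorems are proved in Sections \ref{sec:pfsecond} and \ref{sec:pfhard}.

\begin{remark}
Theorem 8 of \cite{Z} assumes that $|U|$ is bounded away from zero. We need only that the moment appearing in the limit is finite. In the arXiv text of that theorem, the factor $((4-4p)/c_p^2)^{2-p}$ is inverted. This is a misprint: the last two displays of the proof given there also yield the constant in Theorem \ref{thm:second}.
\end{remark}

The corresponding result for $p=1$ goes back to \cite{DMM}; see also \cite[Theorem 7]{Z}. We include a proof in Section \ref{sec:pfl1} so that the comparison is self-contained. Let
\[
M_1(\epsilon)\triangleq\inf_{t\ge0}\big[(1-\epsilon)\E\eta_1(Z;t)^2+\epsilon(1+t^2)\big].
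\]

\begin{proposition}\label{prop:l1}
Let $p=1$ and $\epsilon<1$. Then $M_1(\epsilon)>\epsilon$, the fixed point is unique for $\sigma_w>0$, and $\sigma_w^2/\sigma_\ell^2\to\max\{0,1-M_1(\epsilon)/\delta\}$ as $\sigma_w\to0$.
\end{proposition}

In particular, let $\epsilon<\delta$, let $|U|$ be bounded away from zero, and fix $0\le p<q\le1$. Then $\ell_p$-AMP has a strictly smaller $\sigma_\ell^2$ than $\ell_q$-AMP for all small $\sigma_w>0$.

\subsection{Analysis of the lowest fixed point in high noise}

\begin{theorem}[cf.\ {\cite[Proposition 3]{Z}}]\label{thm:high}
Let $0\le p<1$, $\PP(|U|\le B)=1$ and $\sigma_w\ge\frac{3-2p}{1-p}B$. Then the only fixed point of $\Psi_p$ is $\sigma_w^2+\E X^2/\delta$, and every fixed point of $\Psi_1$ is strictly smaller.
\end{theorem}

The proof is in Section \ref{sec:pfhigh}. In \cite{Z}, $G$ is a point mass and the required noise level is not explicit.

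\section{Relation with $\ell_p$-minimization}\label{sec:relation}

The passage from $\sigma_\ell^2$ to the global minimizer of \eqref{eq:lpls} is made in \cite{Z} by the replica method, and is described there as non-rigorous. We neither use nor claim that passage. We also leave aside the minimax bounds of \cite{Z} on the highest fixed point, whose proofs are already short.

\section{Proofs of the main results}\label{sec:proofs}

Unless stated otherwise, $0\le p<1$. The letter $C$ denotes positive constants that depend only on $p$.

\subsection{Properties of $\eta_p$}

For $\tau>0$, put
\[
a\triangleq\frac{2-2p}{2-p}\in(0,1],\qquad \zeta\triangleq\big((2-2p)\tau\big)^{\frac1{2-p}},\qquad t\triangleq\frac\zeta a=c_p\tau^{\frac1{2-p}} .
\]
We use $t$ as the tuning parameter. Write $\eta(u)=\eta_p(u;\tau)$, and let $s(u)\triangleq u-\eta(u)$ be the shrinkage. For $t=0$, $\eta$ is the identity. The following facts are standard; see \cite[Section VI-A]{Z} or \cite[Section 2.2]{ZXWP}.

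\begin{lemma}\label{lem:prox}
The function $\eta$ is odd and vanishes on $[-t,t]$. For all $u$, $\eta(u)$ lies between $0$ and $u$, and $|s(u)|\le t$. On $(t,\infty)$, $\eta$ is smooth, $\eta(t+)=\zeta$, $\eta(u)\ge au$, and
\begin{equation}\label{eq:prox}
s=p\tau\eta^{p-1},\qquad \frac1{\eta'}=1-(1-p)\frac s\eta\in[\tfrac12,1].
\end{equation}
In particular, $s$ is nonincreasing on $(t,\infty)$ and tends to zero at infinity.
\end{lemma}

\begin{proof}
By symmetry take $u\ge0$; the minimizer then lies in $[0,u]$. A point $x>0$ has a smaller objective value than $0$ exactly when $u>x/2+\tau x^{p-1}$. The right side has minimum $t$, attained at $x=\zeta$. So $\eta(u)>0$ exactly when $u>t$. In that case $x=\eta(u)$ also satisfies $u=x+p\tau x^{p-1}$, and comparing the two relations gives $x>\zeta$.

The map $x\mapsto x+p\tau x^{p-1}$ sends $\zeta$ to $t$, and on $[\zeta,\infty)$ its derivative $1-p(1-p)\tau x^{p-2}$ lies in $[1-p/2,1]$. On $(t,\infty)$, $\eta$ is therefore its inverse, which gives \eqref{eq:prox}. The remaining bounds follow from $s(u)\le s(t+)=(1-a)t$ for $u>t$.
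\end{proof}

\subsection{The normalized risk}\label{sec:risk}

For a signal value $m$, define the error and the risk by
\[
e(z)\triangleq\eta(m+z)-m=z-s(m+z),\qquad r(m,t)\triangleq\E\,e(Z)^2 .
\]
The risk is even in $m$. Let $T(t)\triangleq\E[Z^2\I(|Z|\ge t)]$. This function is positive and decreasing, and $T(t)\sim2t\phi(t)$ as $t\to\infty$. Lemma \ref{lem:prox} shows that $e(z)$ lies between $-m$ and $z$, and gives
\begin{equation}\label{eq:basic}
|e(z)|\le|z|+t,\qquad e(z)^2\le m^2+z^2\I(|m+z|>t),\qquad a^2T(t)\le r(0,t)\le T(t).
\end{equation}
The first two bounds also hold for $p=1$, with $t=\tau$. Rescaling the minimization that defines $\eta_p$ gives $\eta_p(\sigma u;\sigma^{2-p}\tau)=\sigma\eta_p(u;\tau)$. Hence, for $0\le p\le1$,
\[
\Psi_p(\sigma^2)=\sigma_w^2+\frac{\sigma^2}{\delta}R(\sigma),\qquad
R(\sigma)\triangleq\inf_{t\ge0}R(\sigma,t),\qquad
R(\sigma,t)\triangleq(1-\epsilon)r(0,t)+\epsilon\,\E\,r(U/\sigma,t).
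\]
By dominated convergence, $R(\sigma,t)$ is continuous in $t$, equals $1$ at $t=0$, and tends to $\E X^2/\sigma^2$ as $t\to\infty$. So $R(\sigma)\le\min\{1,\E X^2/\sigma^2\}$, which shows that $\Psi_p$ is bounded, and continuous at zero. It also follows that for $\sigma^2<\E X^2$ the infimum is attained. We let $t_*=t_*(\sigma)$ be any minimizer.

Let $\phi_\sigma$ be the density of $\sigma Z$. By \eqref{eq:basic}, replacing $\sigma$ by $\tilde\sigma$ changes $\E(\eta_p(X+\sigma Z;\lambda)-X)^2$ by at most $\int(\E X^2+v^2)|\phi_\sigma(v)-\phi_{\tilde\sigma}(v)|\,dv$. This bound does not depend on $\lambda$, so $\Psi_p$ is continuous on $(0,\infty)$ as well.

\subsection{Proof of Theorem \ref{thm:pt}}\label{sec:pfpt}

\begin{lemma}\label{lem:reflect}
For all $m$ and all $t\ge0$, we have $r(m,t)\ge\E\min\{Z^2,m^2/2\}$.
\end{lemma}

\begin{proof}
Let $m,z\ge0$. If $m-z\le t$, then $\eta(m-z)\le0$, and so $e(-z)^2\ge m^2$. Otherwise both $m\pm z$ exceed $t$, and
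\[
e(z)-e(-z)=2z+s(m-z)-s(m+z)\ge2z .
\]
In either case $\frac12\big(e(z)^2+e(-z)^2\big)\ge\min\{z^2,m^2/2\}$. Put $z=|Z|$ and take expectations.
\end{proof}

For every fixed $t>0$, Lemma \ref{lem:reflect} and \eqref{eq:basic} give
\[
\epsilon\,\E\min\Big\{Z^2,\frac{U^2}{2\sigma^2}\Big\}\ \le\ R(\sigma)\ \le\ T(t)+\epsilon\,\E\big(Z-s(U/\sigma+Z)\big)^2 .
\]
Recall that $U\ne0$, and that $s$ is bounded and vanishes at $\pm\infty$. By dominated convergence, the two bounds tend to $\epsilon$ and $T(t)+\epsilon$ as $\sigma\to0$. Letting $t\to\infty$ yields
\begin{equation}\label{eq:limit}
\lim_{\sigma\to0}R(\sigma)=\epsilon,
\end{equation}
which is Theorem \ref{thm:pt}. \hfill$\Box$

\medskip
We record one consequence. If $\epsilon<1$, then
\begin{equation}\label{eq:tinf}
t_*(\sigma)\to\infty\qquad\text{as }\sigma\to0,
\end{equation}
because $(1-\epsilon)a^2T(t_*)\le R(\sigma)-\epsilon\,\E\min\{Z^2,U^2/(2\sigma^2)\}\to0$.

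\subsection{Proof of Theorem \ref{thm:first}}\label{sec:pffirst}

\subsubsection{The limit}
The fixed point equation is $F(\sigma)=\sigma_w^2$, where $F(\sigma)\triangleq\sigma^2(1-R(\sigma)/\delta)$ and $F(0)=0$. The function $F$ is continuous, and by \eqref{eq:limit} it is positive for all small $\sigma>0$. The intermediate value theorem thus gives $\sigma_\ell\to0$ as $\sigma_w\to0$. Therefore
\[
\sigma_w^2/\sigma_\ell^2=1-R(\sigma_\ell)/\delta\to1-\epsilon/\delta .
\]
For later use, we rewrite the fixed point equation as
\begin{equation}\label{eq:transfer}
\sigma_\ell^2-\frac{\delta}{\delta-\epsilon}\sigma_w^2=\frac{\sigma_\ell^2\,\big(R(\sigma_\ell)-\epsilon\big)}{\delta-\epsilon}.
\end{equation}

\subsubsection{Continuity and stability}
It suffices to show that $F$ is strictly increasing on some interval $[0,\sigma_0]$. Indeed, for $\sigma_w^2<F(\sigma_0)$ we then have $\sigma_\ell=F^{-1}(\sigma_w^2)$, with the inverse taken on that interval. This is continuous in $\sigma_w^2$, and $\Psi_p(\sigma^2)-\sigma^2=\sigma_w^2-F(\sigma)$ changes sign from positive to negative at $\sigma_\ell$.

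To bound the growth of an infimum over $\lambda$, we may let $\lambda$ vary with $\sigma$ in any way we like. Keeping $\lambda\sigma$ constant makes the cross term between noise and shrinkage cancel.

\begin{lemma}\label{lem:slope}
Fix $x\in\mathbb{R}$ and $\kappa>0$. Let $m=x/\sigma$ and $\tau=\kappa\sigma^{p-3}$, so that $t$ is proportional to $\sigma^{-\beta}$ with $\beta=\frac{3-p}{2-p}\in[\frac32,2]$. Then
\[
\frac{d}{d\sigma^2}\big[\sigma^2r(m,t)\big]\le\I(x\ne0)+\frac C{t^2}.
\]
\end{lemma}

\begin{proof}
We have $\sigma^2r(m,t)=\int(\xi-x)^2\phi(z)\,dz$, where $\xi=\eta_p(x+\sigma z;\kappa/\sigma)=\sigma\eta(m+z)$. Apply Leibniz's rule on the three intervals separated by $z=\pm t-m$. On each of them $(\xi-x)^2$ is smooth up to the endpoints, and its derivative grows at most quadratically in $z$.

On the middle interval $\xi=0$, so the integrand does not depend on $\sigma$. For $m+z>t$, differentiate $\xi+p\kappa\sigma^{-1}\xi^{p-1}=x+\sigma z$ and use \eqref{eq:prox}. This gives $\partial\xi/\partial\sigma=(z+s)\eta'$, with $s$ and $\eta'$ evaluated at $m+z$. The same holds for $m+z<-t$ by symmetry. Also $\xi-x=\sigma(z-s)$, and $1\le\eta'\le1+2|s|/\zeta$ by \eqref{eq:prox}. Hence
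\[
\frac{\partial(\xi-x)^2}{\partial\sigma^2}=(z^2-s^2)\eta'\le z^2+\frac{2|s|z^2}{\zeta}-s^2\le z^2+\frac{z^4}{\zeta^2}.
\]
The outer intervals therefore contribute at most $1+3/\zeta^2$. If $x=0$, they contribute at most $T(t)+3/\zeta^2$, and $T(t)\le3/t^2$.

The moving endpoints contribute $J(m)+J(-m)$, where
\[
J(m)=\frac{d(t-m)}{d\sigma^2}\,\sigma^2\big(m^2-(\zeta-m)^2\big)\phi(t-m)=\tfrac12(m-\beta t)\,\zeta\,(2m-\zeta)\,\phi(t-m).
\]
Let $v=|t-m|$. If $v\le t/2$, then $m\le\beta t$ and $2m\ge\zeta$, so $J(m)\le0$. Otherwise $\zeta\le t<2v$ and $|m|<3v$, so $J(m)\le Cv^3\phi(v)\le C/t^2$. This holds for every real $m$, and so it covers $J(-m)$ too.
\end{proof}

Let $\sigma$ be small and $\sigma<\tilde\sigma\le2\sigma$. Choose $\kappa$ so that $t=t_*(\sigma)$ at $\sigma$. Then $t\ge t_*(\sigma)/4$ throughout $[\sigma,\tilde\sigma]$. Integrating Lemma \ref{lem:slope} and then averaging over $x=X$ gives
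\[
\tilde\sigma^2R(\tilde\sigma)-\sigma^2R(\sigma)\le\Big(\epsilon+\frac{C}{t_*(\sigma)^2}\Big)(\tilde\sigma^2-\sigma^2).
\]
By \eqref{eq:tinf}, the first factor on the right is less than $\delta$ for all small $\sigma$, and then $F(\tilde\sigma)>F(\sigma)$. So $F$ is strictly increasing near zero. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:second}}\label{sec:pfsecond}

Well above the threshold, the error is the noise plus a nearly constant bias. The next lemma makes this precise.

\begin{lemma}\label{lem:expand}
Let $t\ge1$ and $m\ne0$. Put $k=t/|m|$ and $b=\tau|m|^{p-1}=c_p^{p-2}\,t\,k^{1-p}$. Then
\[
\big|r(m,t)-1-p^2b^2\big|\le Cb^2\big(\min\{1,k\}+1/t\big).
\]
\end{lemma}

\begin{proof}
If $k\ge1$, then $1+r(m,t)\le5t^2\le Cb^2$ by \eqref{eq:basic}, and the claim follows. So let $k<1$, and take $m>0$ by symmetry. Write
\[
e(Z)=Z-pb+\rho,\qquad \rho\triangleq pb-s(m+Z),\qquad W\triangleq1+|Z| .
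\]
We claim that $|\rho|\le CbkW^2$. By \eqref{eq:basic}, the ratio $\theta=\eta(m+Z)/m$ satisfies $|\theta-1|\le kW$. If $kW\le\frac12$, then \eqref{eq:prox} gives $\rho=pb(1-\theta^{p-1})$, and the mean value theorem gives $|\rho|\le CbkW$. If $kW>\frac12$, then $|\rho|\le b+t\le Cb/k\le4CbkW^2$. This proves the claim. Consequently,
\[
\big|r(m,t)-1-p^2b^2\big|=\big|\E[2(Z-pb)\rho+\rho^2]\big|\le C(bk+b^2k).
\]
Finally, $bk\le bk^{1-p}\le Cb^2/t$.
\end{proof}

Now let $0<p<1$, $\epsilon<1$, and $K\triangleq\epsilon p^2c_p^{2p-4}\,\E|U|^{2p-2}\in(0,\infty)$. Consider any tuning $t=t(\sigma)$ with $t\to\infty$ and $\sigma t\to0$ as $\sigma\to0$. Apply Lemma \ref{lem:expand} with $m=U/\sigma$. Since $\E[|U|^{2p-2}\min\{1,\sigma t/|U|\}]\to0$ by dominated convergence, we obtain
\begin{equation}\label{eq:twoterms}
R(\sigma,t)-\epsilon=(1-\epsilon)\,r(0,t)+(K+o(1))\,\sigma^{2-2p}\,t^{4-2p}.
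\end{equation}

The optimal tuning satisfies both conditions. The first is \eqref{eq:tinf}. For the second we use Fatou's lemma, as in \cite[Lemma 15]{Z}. Lemma \ref{lem:prox} gives $|s(u)|\ge\min\{|u|,p\tau|u|^{p-1}\}$, so
\[
|s(U/\sigma+Z)|\ge\frac1\sigma\min\big\{|U+\sigma Z|,\ p(\sigma t/c_p)^{2-p}|U+\sigma Z|^{p-1}\big\}.
\]
If $\sigma t_*$ stayed away from zero along a sequence $\sigma\to0$, the right side at $t=t_*$ would tend to infinity almost surely. Fatou's lemma would then contradict $R(\sigma)\le1$.

It remains to balance the two terms in \eqref{eq:twoterms}. Let
\[
t_0^2\triangleq(4-4p)\log(1/\sigma),\qquad\text{so that}\quad\exp(-t_0^2/2)=\sigma^{2-2p}.
\]
At $t=t_0$ the first term is at most $T(t_0)=O(\sigma^{2-2p}t_0)$, which is negligible beside the second. Hence
\[
R(\sigma)-\epsilon\le(K+o(1))\,\sigma^{2-2p}\,t_0^{4-2p}.
\]
At $t=t_*$ both terms in \eqref{eq:twoterms} are nonnegative for small $\sigma$, so the first one obeys the same bound. By \eqref{eq:basic}, this gives $T(t_*)\le\exp(-(1-o(1))t_0^2/2)$, and thus $t_*\ge(1-o(1))t_0$. The second term alone now supplies the matching lower bound. Therefore
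\begin{equation}\label{eq:Rsecond}
R(\sigma)-\epsilon\sim K\sigma^{2-2p}\big((4-4p)\log(1/\sigma)\big)^{2-p}.
\end{equation}
Substituting \eqref{eq:Rsecond} and $\sigma_\ell^2\sim\delta\sigma_w^2/(\delta-\epsilon)$ into \eqref{eq:transfer} proves the theorem. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:hard}}\label{sec:pfhard}

Take $t=\mu/(2\sigma)$, so that $m=U/\sigma$ satisfies $|m|\ge2t$. If $|m+Z|>t$, then $e(Z)=Z$. Otherwise $|Z|\ge|m|/2\ge t$ and $e(Z)^2=m^2\le4Z^2$. Hence $r(m,t)\le1+4T(t)$, while $r(0,t)=T(t)$. In the other direction, since $m^2/2\ge t^2$, Lemma \ref{lem:reflect} shows that the risk at $m$ is at least $1-T(t)$ whatever threshold is used. Thus
\[
|R(\sigma)-\epsilon|\le4\,T\Big(\frac{\mu}{2\sigma}\Big)\qquad\text{for all }\sigma>0 .
\]
By Theorem \ref{thm:first}, $\mu/(2\sigma_\ell)\sim\frac\mu2\sqrt{1-\epsilon/\delta}\,/\sigma_w$. So $T(\mu/(2\sigma_\ell))=o(\phi(\bar\mu/\sigma_w))$, and \eqref{eq:transfer} finishes the proof. \hfill$\Box$

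\subsection{Proof of Proposition \ref{prop:l1}}\label{sec:pfl1}

The function minimized in $M_1(\epsilon)$ is continuous, exceeds $\epsilon$ everywhere, and tends to infinity. So $M_1(\epsilon)>\epsilon$.

For $p=1$, $e(z)$ is the point of $[z-t,z+t]$ closest to $-m$. As $m$ grows from $0$ to $\infty$, $|e(z)|$ is nondecreasing, with limit $|z-t|$. Hence $R(\sigma)$ is nonincreasing and at most $M_1(\epsilon)$. Take a sequence $\sigma\to0$ along which $t_*$ has a limit $t\in[0,\infty]$. Fatou's lemma shows that $t$ is finite and that
\[
\lim_{\sigma\to0} R(\sigma)\ge(1-\epsilon)r(0,t)+\epsilon(1+t^2)\ge M_1(\epsilon).
\]
So $R(\sigma)\to M_1(\epsilon)$.

The fixed point equation is $\sigma_w^2/\sigma^2=1-R(\sigma)/\delta$. Its left side is strictly decreasing and its right side is nondecreasing, so the solution is unique. Let $\alpha$ be a limit point of $\sigma_w^2/\sigma_\ell^2$ as $\sigma_w\to0$. Then $\alpha\ge\max\{0,1-M_1(\epsilon)/\delta\}$. If $\alpha>0$, then $\sigma_\ell\to0$ along the corresponding sequence, and so $\alpha=1-M_1(\epsilon)/\delta$. \hfill$\Box$

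\subsection{Proof of Theorem \ref{thm:high}}\label{sec:pfhigh}

Every fixed point satisfies $\sigma\ge\sigma_w$. It is therefore enough to show, for such $\sigma$, that $\sigma^2R(\sigma)=\E X^2$ for the given $p<1$, and that $\sigma^2R(\sigma)<\E X^2$ for $p=1$. Put $m_0=B/\sigma$. The hypothesis on $\sigma_w$ gives $(1+2/a)m_0\le1$.

\subsubsection{The case $p<1$}
Let $|m|\le m_0$. As in \cite[Lemma 23]{Z}, we compare the jump $\zeta$ with twice the signal size. If $\zeta\ge2m_0$, every value of $\eta$ is at least as far from $m$ as $0$ is, so $r(m,t)\ge m^2$. Otherwise $t<2m_0/a\le1-m_0$. Since $|s|\le t$, the triangle inequality in $L^2$ then gives $\sqrt{r(m,t)}\ge1-t\ge|m|$. Thus $\sigma^2R(\sigma)\ge\E X^2$. The reverse inequality was noted in Section \ref{sec:risk}.

\subsubsection{The case $p=1$}
The required inequality is known \cite[Proposition 3.8]{MMB}; here is a direct proof. Let $t>m_0$ and define
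\[
Q(m)\triangleq\E(m+Z-t)_+=\int_0^\infty u\,\phi(u+t-m)\,du .
\]
The function $Q$ is increasing, and $Q(m)\ge\exp(mt-m^2/2)\,Q(0)$ for $m\ge0$. For $|m|\le m_0$, integration by parts gives
\[
(t-m_0)\,\E(m+Z-t)_+^2\le\int_0^\infty u^2(u+t-m)\,\phi(u+t-m)\,du=2Q(m).
\]
Since $\eta(u)=(u-t)_+-(-u-t)_+$, it follows for $0\le m\le m_0$ that
\[
r(m,t)-m^2=\E\eta(m+Z)^2-2m\,\E\eta(m+Z)\le\frac{4Q(m)}{t-m_0}-2m\big(Q(m)-Q(0)\big).
\]
Put $V=|X|/\sigma$. Because $Q$ is increasing, Chebyshev's association inequality gives $\E[VQ(V)]\ge\E V\,\E Q(V)$. Therefore
\[
\frac{R(\sigma,t)-\E V^2}{\E Q(V)}\le\frac4{t-m_0}-2\,\E V\Big(1-\frac{Q(0)}{\E Q(V)}\Big).
\]
As $t\to\infty$, we have $Q(0)/\E Q(V)\to0$, since $\PP(V>0)>0$. So the right side tends to $-2\E V<0$, and $R(\sigma)<\E V^2=\E X^2/\sigma^2$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:boundary}}\label{sec:pfboundary}

Here $\Psi_p(\sigma^2)-\sigma^2$ has the sign of $R(\sigma)-\epsilon$. Part (i) follows from \eqref{eq:Rsecond}, whose proof did not involve $\delta$.

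For part (ii), let $L=\log(1/\sigma)$ be large, and put $t=L^{1/4}$ and $m=U/\sigma$. Then $\PP(m\le v)=1/(L-\log v)$ for $0<v\le\exp(L-1)$. We split the range of $m$ into three parts.
\begin{itemize}
\item The event $m\le\frac12$ has probability $(1+o(1))/L$. On it, $r(m,t)\le\frac14+T(t-\frac12)\le\frac12$ by \eqref{eq:basic}.
\item The event $\frac12<m\le\exp(t)$ has probability $O(t/L^2)$. On it, $r(m,t)\le4t^2$, so it contributes $O(L^{-5/4})$ to $\E\,r(m,t)-1$.
\item If $m>\exp(t)$, Lemma \ref{lem:expand} gives $r(m,t)-1\le Ct^4\exp(-(2-2p)t)=o(1/L)$.
\end{itemize}
Also $r(0,t)\le T(t)=o(1/L)$. Hence $R(\sigma)\le\epsilon-\epsilon/(2L)+o(1/L)<\epsilon$ for all small $\sigma$. \hfill$\Box$

\section{Conclusion and future work}\label{sec:conclusion}

The comparison of $\ell_p$-AMP with $\ell_1$-AMP at the lowest fixed point can be made without solving for the optimal threshold. The phase transition depends only on the shrinkage being bounded, nonincreasing above the threshold, and zero at infinity. The second-order term is the squared bias at the smallest threshold that makes false positives negligible. We have not determined this term when $\E|U|^{2p-2}=\infty$. Proposition \ref{prop:boundary} shows that even its sign can change in that case.

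\end{document}
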